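# All-loop Parke-Taylor factors for quadratic propagators from massless scattering equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give and prove a Cachazo-He-Yuan (CHY) formula for the massless bi-adjoint $\Phi^3$ theory with ordinary quadratic propagators at every loop order. At $L$ loops it is a residue on a sphere with $n+4L$ massless punctures, and its integrand is a product of two $L$-loop Parke-Taylor factors. One set of scattering equations serves all planar and non-planar colour structures. The formula reproduces the Feynman integrand, symmetry factors included, up to external-leg terms that vanish in dimensional regularization. The key ingredient is a deformation of the kinematics that keeps exactly one way of cutting each ribbon graph into a tree.

## 1 Introduction

Perturbation theory presents an amplitude as a sum of Feynman diagrams, whose number grows quickly with the multiplicity and the loop order. For massless particles at tree level, Cachazo, He and Yuan [1] replaced this sum by a residue at the solutions of the scattering equations
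$$E_A:=\sum_{B\neq A}\frac{s_{AB}}{\sigma_{AB}}=0,\qquad \sigma_{AB}:=\sigma_A-\sigma_B,\qquad s_{AB}:=2K_A\cdot K_B, \tag{1.1}$$
where $K_1,\dots,K_m$ are null and sum to zero. We normalize the measure as
$$d\mu_m=\frac{\prod_A d\sigma_A}{{\rm Vol}\,{\rm PSL}(2,\mathbb C)}\;\frac{\sigma_{ij}\sigma_{jk}\sigma_{ki}}{\prod_{A\neq i,j,k}(-E_A)} . \tag{1.2}$$

The formalism was extended to one loop in [3,4] and to two loops in [5], and an all-loop conjecture was made in [3]. These formulas do not give the Feynman propagators $(\ell+K)^{-2}$. They match the usual integrand only after partial fractions and shifts of the loop momenta.

Gomez [6] obtained quadratic propagators by writing each end of a cut loop line as a pair of massless particles. Gomez, Lopez-Arcos and Talavera [7] built one-loop Parke-Taylor (PT) factors on this idea and conjectured a formula for the planar one-loop bi-adjoint integrand. Non-planar and Yang-Mills versions were studied in [8,9]. Later routes to quadratic propagators use deformed scattering equations [10], generalized PT factors [11] or reconstruction from single cuts [12]. All of these results are at one loop, and we know of no scattering-equation formula that gives complete integrands with quadratic propagators at higher loops.

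The main obstacle is counting. A forward limit of trees produces a loop diagram once for each of its spanning trees. With linear propagators at one loop, these copies are the terms of a partial-fraction expansion and add up to one diagram. With quadratic propagators each copy is already the whole diagram. The prescription of [7] therefore contains a $p$-gon $p$ times (appendix B), and at two loops the double box would appear fifteen times. Outside the CHY approach this is handled by graph-dependent weights [13] or by recursion [14].

In this work we remove the overcounting inside the scattering equations. We give the punctures null momenta in extra dimensions, chosen so that every unwanted cut contains a heavy propagator while the wanted cut is unchanged.

Several ingredients are borrowed. The doubled legs are from [6,7]. Null extra-dimensional shifts were used at one loop in [10], there to make propagators quadratic. The surviving cut is the depth-first encoding of rooted trivalent maps, known from their bijection with linear lambda terms [15]. The integrals are evaluated with the Cayley functions of [16]. What is new is the all-loop PT factors, the kinematics that select this cut, and the resulting formula.

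### Outline

Section 2 defines the $L$-loop PT factors. Section 3 gives the kinematics and classifies the diagrams produced by the CHY integrals. Section 4 proves the main result: for all $n\ge4$, $L\geq1$ and colour structures $\Sigma,\tilde\Sigma$,

$$\boxed{\;\oint\frac{d\epsilon}{2\pi i\,\epsilon}\,\lim_{t\to\infty}\prod_{r=1}^L P_{-_r}^2\int d\mu_{n+4L}\;\overrightarrow{\bf PT}_a[\Sigma]\;{\bf PT}_b[\tilde\Sigma]\;=\;m^{(L)}_n[\Sigma|\tilde\Sigma]+\text{scaleless terms}\;}$$

Here $m_n^{(L)}$ is the Feynman integrand, $t$ is the deformation parameter, and $\epsilon$ regulates the forward limit.

Section 5 has examples, and section 6 treats the external-leg bubbles. Section 7 gives a second formula, which needs no deformation but integrates in $D+2$ dimensions. We conclude in section 8. Appendix A proves an integration rule, and appendix B evaluates the prescription of [7].

### Notation

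We write
$${\rm PT}[x_1,\dots,x_m]:=\frac1{\sigma_{x_1x_2}\sigma_{x_2x_3}\cdots\sigma_{x_mx_1}},\qquad \omega^{a:b}_i:=\frac{\sigma_{ab}}{\sigma_{ia}\sigma_{ib}} .$$

Cubic trees are rooted at leg $n$, and the other legs are *leaves*. A *cluster* is the set of leaves below a vertex, so it has at least two elements. Propagators correspond to the clusters other than the full set of leaves, and $\prod_S$ always runs over these.

A *plane tree* $\tau$ has a left and a right branch at each vertex. Reading its leaves from left to right gives a word $w(\tau)$. We identify $\tau$ with a nested commutator and expand it in words,
$$\tau=\sum_w\langle\tau,w\rangle\,w .$$
Then $\langle\tau,w\rangle=\pm1$ if every cluster is an interval of $w$, and it is zero otherwise. Also $\langle\tau,w(\tau)\rangle=1$.

The only fact about the scattering equations that we take as given is the tree-level theorem [1,2]:
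$$\int d\mu_m\,{\rm PT}[u,n]\,{\rm PT}[u',n]=\sum_T\langle T,u\rangle\langle T,u'\rangle\prod_S\frac1{K_S^2},\qquad K_S:=\sum_{A\in S}K_A . \tag{1.3}$$
The sum is over cubic trees, each drawn in the plane in any one way. CHY integrals are rational functions of the $s_{AB}$. At special kinematics we always mean the value of this rational function.

## 2 Parke-Taylor at $L$ loops

Cutting $L$ lines of a loop diagram creates legs $+_r$ and $-_r$, with $r=1,\dots,L$. From now on a word is an ordering of the letters
$$1,\dots,n-1,\ +_1,-_1,\ \dots,\ +_L,-_L .$$
A word is *standard* if each $+_r$ precedes $-_r$ and the letters $+_1,\dots,+_L$ occur in this order.

Give each letter a $U(N)$ generator, with the same summed index on $+_r$ and $-_r$. The relation $\sum_A(T^A)_i^{\,j}(T^A)_k^{\,l}=\delta_i^l\delta_k^j$ turns the trace into a single monomial,
$$\sum{\rm Tr}(T^{w_1}T^{w_2}\cdots T^{n})=N^h\,{\rm Tr}(\cdots)\cdots{\rm Tr}(\cdots)=:\Sigma(w). \tag{2.1}$$
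We call such monomials *colour structures*. They are linearly independent as functions of $N$ and of the external generators. We write $c[\Sigma]$ for the coefficient of $\Sigma$ in a colour factor $c$.

Each cut leg $q\in\{\pm_1,\dots,\pm_L\}$ is represented by two punctures $a_q,b_q$. Let $w^a$ be the word $w$ with every $q$ replaced by $a_q$, and define $w^b$ likewise. Set
$${\rm pt}_a(w):={\rm PT}[w^a,n]\prod_q\omega^{a_q:n}_{b_q},\qquad {\rm pt}_b(w):={\rm PT}[w^b,n]\prod_q\omega^{b_q:n}_{a_q}. \tag{2.2}$$
Both have the ${\rm PSL}(2,\mathbb C)$ weight of a tree-level PT factor in all $n+4L$ punctures.

**Definition:** *The $L$-loop Parke-Taylor factors of a colour structure $\Sigma$ are*
$$\overrightarrow{\bf PT}_a[\Sigma]:=\sum_{\substack{w\ {\rm standard}\\ \Sigma(w)=\Sigma}}{\rm pt}_a(w),\qquad {\bf PT}_b[\Sigma]:=\sum_{w:\ \Sigma(w)=\Sigma}{\rm pt}_b(w). \tag{2.3}$$

A *ribbon graph* $R$ is a connected cubic graph with labelled legs $1,\dots,n$ and a cyclic order of the half-edges at each vertex. Its colour factor $c_R$ has $f^{ABC}={\rm Tr}([T^A,T^B]T^C)$ at each vertex, with the indices in that cyclic order. Keeping only ${\rm Tr}(T^AT^BT^C)$ at each vertex gives a monomial $\Sigma(R)$.

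A plane tree has the cyclic order (left, right, parent) at each vertex. Joining each $+_r$ to $-_r$ gives a ribbon graph $R(\tau)$, and $\Sigma(R(\tau))=\Sigma(w(\tau))$.

A *bridge* is an internal edge whose removal disconnects the graph. A *tadpole* is a bridge with no external leg on one side.

**Lemma 1:** *For every plane tree $\tau$,*
$$\sum_{w:\ \Sigma(w)=\Sigma}\langle\tau,w\rangle=c_{R(\tau)}[\Sigma]. \tag{2.4}$$
*This number vanishes if $R(\tau)$ has a tadpole.*

**Proof:** The product of the $f$'s of $\tau$ is the trace of its nested commutator times $T^n$. This equals $\sum_w\langle\tau,w\rangle{\rm Tr}(T^{w_1}T^{w_2}\cdots T^n)$. Contracting $+_r$ with $-_r$ gives (2.4).

The legless side of a tadpole defines an invariant vector of $\mathfrak u(N)$, which must be central. At the other end of the bridge it is contracted with an $f$, and this gives zero. $\blacksquare$

### 2.1 Examples

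Write ${\rm Tr}(12\cdots n)$ for the trace of the external generators.

* **One loop.** For $\Sigma=N\,{\rm Tr}(12\cdots n)$ the standard words are obtained by inserting the block $+-$ anywhere in $12\cdots(n-1)$. This is the $n$-term cyclic sum familiar from [3,4,7].

* **Planar, $L$ loops.** For $\Sigma=N^L\,{\rm Tr}(12\cdots n)$ the chords joining $+_r$ to $-_r$ must not cross and must enclose no external letter. Each of the $n$ gaps thus holds a balanced bracket sequence. With $C(x)$ the Catalan generating function, the number of standard words is
$$[x^L]\,C(x)^n=\frac{n}{n+2L}\binom{n+2L}{L}.$$
At fixed $L$ this is a polynomial in $n$. It equals $14$ for $n=4$, $L=2$.

* **Non-planar.** For $n=4$, the word $123\,{+_1}{+_2}{-_1}{-_2}$ gives the genus-one structure $N^0\,{\rm Tr}(1234)$. The one-loop word ${+}\,12\,{-}\,3$ gives ${\rm Tr}(12){\rm Tr}(34)$.

## 3 $L$-loop Feynman integrands from the CHY approach

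Let $k_1,\dots,k_n$, with $n\geq4$, be generic null momenta in $D$ dimensions that sum to zero. Let $\ell_1,\dots,\ell_L$ be the loop momenta. Choose generic numbers $x_i$ and put $v:=-\frac1L\sum_ix_ik_i$, so that $v^2\ne0$ and $v\cdot k_i\neq0$. We regulate the forward limit by
$$p_i=(1+\epsilon x_i)k_i,\qquad p_{+_r}=\ell_r,\qquad p_{-_r}=-\ell_r+\epsilon v . \tag{3.1}$$
These momenta sum to zero. For small $\epsilon\neq0$ no propagator of a tree with these legs is singular, as shown in section 6.

Next add $2L$ dimensions, orthogonal to the first $D$ and spanned by vectors with
$$\eta_r\cdot\eta_s=\bar\eta_r\cdot\bar\eta_s=0,\qquad 2\,\eta_r\cdot\bar\eta_s=t\,\delta_{rs}.$$
The deformed momenta are $P_i=p_i$ for $i<n$, and
$$P_{+_r}=p_{+_r}-\eta_r,\qquad P_{-_r}=p_{-_r}+\eta_r+\bar\eta_r,\qquad P_n=p_n-\sum_r\bar\eta_r . \tag{3.2}$$
Momentum is still conserved, $P_n$ is still null, and $P_{+_r}^2=\ell_r^2$.

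Finally, choose generic null vectors $\xi_q$ and give the punctures the momenta
$$K_i=P_i,\qquad K_{b_q}=\frac{P_q^2}{2P_q\cdot\xi_q}\,\xi_q,\qquad K_{a_q}=P_q-K_{b_q}. \tag{3.3}$$
All $n+4L$ of them are null. Our $L$-loop scattering equations are (1.1) with these momenta. They do not refer to any ordering or diagram.

### 3.1 Classification of the integrands

The first proposition says that each pair of punctures acts as one off-shell leg, for arbitrary words. In particular the $\xi_q$ drop out.

**Proposition 1:** *For any words $w,\tilde w$,*
$$\int d\mu_{n+4L}\,{\rm pt}_a(w)\,{\rm pt}_b(\tilde w)=\prod_q\frac1{P_q^2}\sum_{\tau:\ w(\tau)=w}\langle\tau,\tilde w\rangle\prod_S\frac1{P_S^2}. \tag{3.4}$$

**Proof:** Send $\sigma_n\to\infty$. Then ${\rm pt}_a(w)$ becomes the product of $1/\sigma_{ij}$ over the edges $i\to j$ of a tree graph $\Gamma_a$. This graph is the path $w^a$ with a pendant edge $b_q\to a_q$ for each $q$. In the same way ${\rm pt}_b(\tilde w)$ gives $\Gamma_b$, the path $\tilde w^b$ with pendant edges $a_q\to b_q$.

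By Lemma 2 of appendix A, a cubic tree contributes exactly when all its clusters are connected in both $\Gamma_a$ and $\Gamma_b$. The only neighbour of $b_q$ in $\Gamma_a$ is $a_q$, so the smallest cluster containing $b_q$ contains $a_q$. Using $\Gamma_b$, the smallest cluster containing $a_q$ contains $b_q$. These two clusters are therefore equal, which means that $a_q$ and $b_q$ meet at a vertex.

Thus every contributing tree has the clusters $\{a_q,b_q\}$, which give $\prod_q1/P_q^2$. Each of these $2L$ vertices gives a sign $-1$, so their total sign is $+1$.

Now replace each pair by the leaf $q$. A remaining cluster is connected in $\Gamma_a$ exactly when it is an interval of $w$, and similarly for $\Gamma_b$ and $\tilde w$. The remaining vertices of the reduced tree $T$ give the sign $\langle T,w\rangle\langle T,\tilde w\rangle$. Drawing $T$ with leaf order $w$ gives (3.4). $\blacksquare$

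Call a tree *admissible* if, for each $r$, every cluster that contains $-_r$ also contains $+_r$.

**Proposition 2:** *For small $\epsilon\neq0$ and any words $w,\tilde w$,*
$$\lim_{t\to\infty}\prod_rP_{-_r}^2\int d\mu_{n+4L}\,{\rm pt}_a(w)\,{\rm pt}_b(\tilde w)=\prod_r\frac1{\ell_r^2}\sum_{\substack{\tau\ {\rm admissible}\\ w(\tau)=w}}\langle\tau,\tilde w\rangle\prod_S\frac1{p_S^2}. \tag{3.5}$$

**Proof:** Let $S$ be a cluster, and let $\chi^\pm_r$ be $1$ if $\pm_r\in S$ and $0$ otherwise. Since $n\notin S$, the extra-dimensional part of $P_S$ is
$$\sum_r\left[(\chi_r^--\chi_r^+)\,\eta_r+\chi_r^-\,\bar\eta_r\right].$$
Its square is $t\sum_r\chi_r^-(\chi^-_r-\chi^+_r)$. Hence
$$P_S^2=p_S^2+t\,\nu(S),\qquad \nu(S):=\#\{r:\ -_r\in S,\ +_r\notin S\}. \tag{3.6}$$

The prefactor in (3.5) cancels the poles $1/P^2_{-_r}$ of (3.4), and $P_{+_r}^2=\ell_r^2$. An admissible tree has $\nu(S)=0$ for all its clusters, so its term does not depend on $t$. Every other term is $O(1/t)$. $\blacksquare$

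The last step is combinatorial. It is a form of the bijection in [15], and we prove it in our conventions.

**Proposition 3:** *The map $\tau\mapsto R(\tau)$ is a bijection from admissible plane trees with standard word onto isomorphism classes of $L$-loop ribbon graphs.*

**Proof:** Let $V_r$ be the vertex that carries the leaf $-_r$. Admissibility says that $+_r$ lies in the other branch of $V_r$. So $\tau$ is admissible, with each $+_r$ before $-_r$, if and only if
$$\text{for each } r,\ \ -_r \text{ is the right branch of } V_r \text{ and } +_r \text{ lies in its left branch.} \tag{3.7}$$

We construct the inverse map. Enter a ribbon graph $R$ through leg $n$. On first reaching a vertex, name its other two half-edges so that the cyclic order is (left, right, entry). Explore the left one completely, and then the right one. A half-edge is explored as follows:

* If it is an external leg, it becomes a leaf.
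* If it leads to a vertex not yet reached, follow the edge and continue there.
* If it leads to a vertex already reached, it becomes a leaf and its edge is cut.

Since $R$ is connected, the followed edges form a spanning tree and $L$ edges are cut. Number the cut edges in the order in which they are first met. Call the half explored first $+_r$ and the other half $-_r$. The result is a plane tree with standard word that sews back to $R$. It depends only on the isomorphism class of $R$.

To check (3.7), consider the moment when $+_r$ is explored. The vertex $V_r$ has been reached, but its half-edge $-_r$ has not been explored. So the search is still inside a branch of $V_r$, with another branch yet to come. The current branch must be the left one, and $-_r$ is the right one.

Conversely, let $\tau$ have a standard word and satisfy (3.7), and run the search on $R(\tau)$. By induction on the steps, it traverses $\tau$ from left to right:

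* An edge of $\tau$ leads to a vertex that comes later in this traversal, so it is followed.
* The half-edge $+_r$ leads to $V_r$, which lies on the path back to the root, so it is cut.
* The half-edge $-_r$ leads to the vertex carrying $+_r$, which has already been reached, so it is cut.

The search therefore returns $\tau$ with its labels. $\blacksquare$

## 4 The bi-adjoint $\Phi^3$ scalar theory

### 4.1 Bi-adjoint $\Phi^3$ at $L$ loops

The theory has flavour group $U(N)\times U(\tilde N)$, vertex $f^{ABC}\tilde f^{A'B'C'}$ and propagator $1/p^2$. Omitting the coupling and an overall phase, the $L$-loop amplitude is
$$\mathcal A_n^{(L)}=\sum_G\frac{c_G\,\tilde c_G}{|{\rm Aut}\,G|}\int\prod_r\frac{d^D\ell_r}{(2\pi)^D}\prod_{e}\frac1{p_e^2}. \tag{4.1}$$
The sum is over connected cubic graphs that are *amputated*, meaning that every bridge has at least two external legs on each side.

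Expand each $f$ in $c_G$ into its two traces. This gives one term for each choice of cyclic orders at the vertices, that is, for each ribbon structure $R$ on $G$. The term is $\pm\Sigma(R)$, and its sign converts $\tilde c_G$ into $\tilde c_R$.

An automorphism that fixes leg $n$ and preserves the cyclic orders fixes every half-edge, because $G$ is connected. So ${\rm Aut}\,G$ acts freely on the ribbon structures, and each ribbon graph occurs exactly $|{\rm Aut}\,G|$ times. The coefficient of $\Sigma\,\tilde\Sigma$ in (4.1) is therefore the integral of
$$m_n^{(L)}[\Sigma|\tilde\Sigma]:=\sum_{\substack{R\ {\rm amputated}\\ \Sigma(R)=\Sigma}}\tilde c_R[\tilde\Sigma]\prod_{e}\frac1{p_e^2}. \tag{4.2}$$
We fix the routing by sending $\ell_r$ through the $r$-th cut edge of Proposition 3.

### 4.2 The all-loop formula

**Definition:** *With the kinematics (3.1)–(3.3) and a small contour around $\epsilon=0$,*
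$$\mathfrak M_n^{(L)}[\Sigma|\tilde\Sigma]:=\oint\frac{d\epsilon}{2\pi i\,\epsilon}\ \lim_{t\to\infty}\ \prod_{r=1}^LP_{-_r}^2\int d\mu_{n+4L}\ \overrightarrow{\bf PT}_a[\Sigma]\ {\bf PT}_b[\tilde\Sigma]. \tag{4.3}$$

**Theorem 1:** *For all $n\ge4$, $L\ge1$ and colour structures $\Sigma,\tilde\Sigma$,*
$$\mathfrak M_n^{(L)}[\Sigma|\tilde\Sigma]=m_n^{(L)}[\Sigma|\tilde\Sigma]+\mathfrak B \tag{4.4}$$
*as rational functions of the momenta. The remainder $\mathfrak B$ comes only from self-energy insertions on external legs, and it integrates to zero in dimensional regularization.*

**Proof:** Sum (3.5) over the words in (2.3). The sum over $w$ produces every admissible plane tree with standard word and $\Sigma(R(\tau))=\Sigma$. By Lemma 1, the sum over $\tilde w$ gives this tree the weight $\tilde c_{R(\tau)}[\tilde\Sigma]$. The factors $1/\ell_r^2$ are the propagators of the cut edges, and the factors $1/p_S^2$ are those of the other edges.

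By Proposition 3 each ribbon graph occurs once, so
$$\lim_{t\to\infty}\prod_rP_{-_r}^2\int d\mu_{n+4L}\,\overrightarrow{\bf PT}_a[\Sigma]\,{\bf PT}_b[\tilde\Sigma]=\sum_{R:\ \Sigma(R)=\Sigma}\tilde c_R[\tilde\Sigma]\prod_e\frac1{p_e(\epsilon)^2}. \tag{4.5}$$

Graphs with tadpoles have zero weight by Lemma 1. By Proposition 4 below, the amputated graphs are regular at $\epsilon=0$, so their constant term is (4.2). The constant term of the remaining graphs is $\mathfrak B$, and the same proposition shows that it integrates to zero. $\blacksquare$

### 4.3 Kinematic numerators

The second colour factor can be replaced by numerators obeying colour-kinematics duality [18]. Suppose that $\mathsf n_R$ is given for all cubic $L$-loop graphs. Assume that it is polynomial in the loop momenta, is antisymmetric at each vertex, and satisfies the Jacobi identities. Let $\mathsf n(w)$ be the numerator of the graph sewn from $[\cdots[[w_1,w_2],w_3],\cdots]$.

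**Corollary:** *Replace ${\bf PT}_b[\tilde\Sigma]$ in (4.3) by $\sum_{w:\,w_1=1}\mathsf n(w)\,{\rm pt}_b(w)$. Up to scaleless terms, the result is an integrand for the coefficient of $\Sigma$ in (4.1), with $\tilde c_G$ replaced by $\mathsf n_G$.*

**Proof:** Antisymmetry and the Jacobi identities reduce any tree to half-ladders [19], which gives
$$\mathsf n_{R(\tau)}=\sum_{w:\,w_1=1}\langle\tau,w\rangle\,\mathsf n(w).$$
Use this in place of (2.4) in the proof of Theorem 1. Any tadpoles are covered by Proposition 4. $\blacksquare$

## 5 Examples

### 5.1 Four-point at one loop

Take $\Sigma=N\,{\rm Tr}(1234)$ and $\tilde\Sigma=\tilde N\,{\rm Tr}(1234)$. The left factor has four words. The right factor has eight, since it also allows the block $-+$. Write $k_I=\sum_{i\in I}k_i$ and $D_I=(\ell+k_I)^2$. The amputated admissible trees are:

| Tree | Diagram | Contribution |
|---|---|---|
| $[[1,[2,[3,+]]],-]$ | box | $1/(\ell^2D_3D_{23}D_{123})$ |
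| $[[[1,2],[3,+]],-]$ | triangle | $1/(s_{12}\,\ell^2D_3D_{123})$ |
| $[[1,[[2,3],+]],-]$ | triangle | $1/(s_{23}\,\ell^2D_{23}D_{123})$ |
| $[[[1,[2,+]],-],3]$ | triangle | $1/(s_{12}\,\ell^2D_2D_{12})$ |
| $[1,[[2,[3,+]],-]]$ | triangle | $1/(s_{23}\,\ell^2D_3D_{23})$ |
| $[[[[1,2],+],-],3]$ | bubble | $2/(s_{12}^2\,\ell^2D_{12})$ |
| $[1,[[[2,3],+],-]]$ | bubble | $2/(s_{23}^2\,\ell^2D_{23})$ |

The weight $2$ of the first bubble comes from the two right words $12{+}{-}3$ and ${-}{+}123$. It agrees with the Feynman rules, which give $\frac12(2N)(2\tilde N)$.

The other three cuts of the box decouple. For instance, $[[1,[2,+]],[-,3]]$ has the cluster $\{-,3\}$, whose denominator at $\epsilon=0$ is $(\ell-k_3)^2+t$.

### 5.2 Four-point at two loops

Take the leading planar structure on both sides, and consider the left word $123\,{+_1}{+_2}{-_2}{-_1}$. Put $\ell_{12}=\ell_1+\ell_2$. The tree $[[[1,[2,[[3,+_1],+_2]]],-_2],-_1]$ gives the double box,
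$$\frac1{\ell_1^2\,\ell_2^2\,(\ell_1+k_3)^2(\ell_{12}+k_3)^2(\ell_{12}+k_{23})^2(\ell_{12}+k_{123})^2(\ell_1+k_{123})^2}.$$
Its weight is $1$, because flipping any set of vertices either reorders $1,2,3$ or makes a chord enclose one of them. By Proposition 3, none of the other fourteen spanning trees survives.

The tree $[[1,[2,[[[3,+_1],+_2],-_2]]],-_1]$ has the same word. It gives a box with a self-energy insertion,
$$\frac2{\ell_1^2\,\ell_2^2\,[(\ell_1+k_3)^2]^2\,(\ell_{12}+k_3)^2(\ell_1+k_{23})^2(\ell_1+k_{123})^2}.$$
Repeated propagators need no special treatment, since the cut legs are off shell.

## 6 External-leg bubbles

**Proposition 4:** *Let a graph be sewn from a tree with the momenta (3.1). Then no $p_e(\epsilon)^2$ vanishes identically. If the graph is amputated, $\prod_e p_e(\epsilon)^{-2}$ is regular at $\epsilon=0$. If it is not amputated, every Laurent coefficient in $\epsilon$ integrates to zero in dimensional regularization. This remains true with polynomial numerators and higher powers of the propagators.*

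**Proof:** If $e$ is not a bridge, $p_e$ depends on the loop momenta, so $p_e(0)^2\neq0$ generically. If $e$ is a bridge with at least two external legs on each side, $p_e(0)^2$ is a non-zero Mandelstam invariant. This settles the amputated case.

Otherwise some bridge $e$ cuts off a subgraph $H$ with $j\ge1$ loops and at most one external leg. If $H$ has no external leg, then $p_e(\epsilon)^2=j^2\epsilon^2v^2$. If it has the leg $i$, then
$$p_e(\epsilon)^2=(p_i+j\epsilon v)^2=2j\epsilon\,k_i\cdot v+O(\epsilon^2).$$
Neither vanishes identically, so the Laurent expansion exists.

Both ends of a cut edge lie on the same side of $e$. Hence the $j$ loop momenta of $H$ occur in no denominator outside $H$. At $\epsilon=0$, each edge of $H$ carries a combination of these momenta and of $k_i$, if present. The regulator shifts each edge momentum by $\epsilon$ times a fixed vector, so expanding in $\epsilon$ only raises the powers of the denominators and adds polynomial numerators.

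The integral over the loops of $H$ is therefore a sum of massless tensor integrals that depend on at most one external momentum, which is null. Such integrals have no scale and vanish in dimensional regularization. $\blacksquare$

## 7 A symmetric formula in $D+2$ dimensions

Formula (4.3) treats the two colour groups differently. There is also a symmetric formula, which keeps every cut and omits both the deformation and the prefactor. It uses the identity behind Parisi-Sourlas reduction and Tarasov's dimension shift [17]. Only its application to the CHY integrand is ours.

Set $\eta_r=\bar\eta_r=0$ and work in Euclidean signature. Let the $\ell_r$ have $D+2$ components, while the $k_i$ stay in $D$ dimensions. Let ${\bf PT}_a[\Sigma]$ be the sum of ${\rm pt}_a(w)$ over all words with $\Sigma(w)=\Sigma$.

**Theorem 2:** *In dimensional regularization,*
$$\int\prod_r\frac{d^D\ell_r}{\pi^{D/2}}\,m_n^{(L)}[\Sigma|\tilde\Sigma]=\frac1{2^LL!}\int\prod_r\frac{d^{D+2}\ell_r}{\pi^{D/2+1}}\oint\frac{d\epsilon}{2\pi i\,\epsilon}\int d\mu_{n+4L}\,{\bf PT}_a[\Sigma]\,{\bf PT}_b[\tilde\Sigma]. \tag{7.1}$$

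**Proof:** By Proposition 1 and Lemma 1, the right side is a sum over all plane trees with $\Sigma(R(\tau))=\Sigma$, weighted by $\tilde c_{R(\tau)}[\tilde\Sigma]$. By Proposition 4 we may keep only the amputated graphs and set $\epsilon=0$. Each cut edge then carries $1/(P_{+_r}^2P_{-_r}^2)=1/(\ell_r^2)^2$.

A plane tree is the same as a ribbon graph, a spanning tree $T$ of it, and one of the $2^LL!$ labellings of the cut half-edges. Changes of loop basis have unit Jacobian. So a ribbon graph $R$ contributes $\tilde c_R[\tilde\Sigma]$ times the integral of
$$\sum_T\prod_{e\notin T}\frac1{p_e^2}\prod_e\frac1{p_e^2}=\int_0^\infty\prod_ed\alpha_e\ \mathcal U(\alpha)\,e^{-\sum_e\alpha_ep_e^2},\qquad \mathcal U:=\sum_T\prod_{e\notin T}\alpha_e .$$

By the matrix-tree theorem, $\mathcal U$ is the determinant of the quadratic form in the loop momenta. The Gaussian integral over their two extra components therefore gives $\pi^L/\mathcal U$. The two factors of $\mathcal U$ cancel, leaving the $D$-dimensional Schwinger representation of $\prod_e1/p_e^2$. $\blacksquare$

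## 8 Discussions

We have extended the doubled-puncture construction of [6,7] to every loop order and proved the resulting formula. Its main features are the following.

* The scattering equations are the massless tree-level ones, and they are the same for every diagram and colour structure.
* The integrand is a product of two factors, each depending on one colour structure, of any genus and with any number of traces.
* The propagators are quadratic as they come, and the symmetry factors are correct without graph-dependent weights.

Three limitations remain. The external-leg terms vanish only after loop integration. The limits in $t$ and $\epsilon$ are taken after the CHY integral, and we have not taken them solution by solution. The corollary of section 4.3 assumes that dual numerators are given, and it does not construct them. An all-loop Yang-Mills half-integrand on these scattering equations would be the natural next step.

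## Appendix A: CHY integrals of tree graphs

The following rule is essentially that of [16]. We derive it from (1.3) in order to fix the signs.

Put $\sigma_n=\infty$. For a tree graph $\Gamma$ with oriented edges on the other punctures, let $C_\Gamma=\prod_{i\to j}1/\sigma_{ij}$. For a plane cubic tree $\tau$, set $\langle\tau,\Gamma\rangle=0$ unless every cluster spans a connected subgraph of $\Gamma$. In that case exactly one edge of $\Gamma$ joins the two branches at each vertex of $\tau$. We then let $\langle\tau,\Gamma\rangle$ be the product over vertices of $+1$ if this edge points from left to right and $-1$ otherwise.

**Lemma 2:**
$$\int d\mu_m\,C_\Gamma\,C_{\Gamma'}=\sum_T\langle T,\Gamma\rangle\langle T,\Gamma'\rangle\prod_S\frac1{K_S^2}. \tag{A.1}$$

**Proof:** If $\Gamma$ is the oriented path $u$, then $C_\Gamma$ is the gauge-fixed PT factor and $\langle\tau,\Gamma\rangle=\langle\tau,u\rangle$. So (A.1) for paths is (1.3). It suffices to show that every $C_\Gamma$ is a linear combination of paths, and that $\langle\tau,\Gamma\rangle$ is linear in $C_\Gamma$.

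Inserting a new letter $b$ between neighbours $x,y$ of a path multiplies its factor by $1/\sigma_{xb}-1/\sigma_{yb}$. Appending $b$ after the last letter $z$ multiplies it by $1/\sigma_{zb}$. The sum over all positions after a given letter $a$ telescopes to $1/\sigma_{ab}$. Any tree graph is built by adding pendant edges, so the first claim follows.

For the second, give each vertex $V$ of $\tau$ a variable $y_V$. Let $\lambda_V$ be the product of the $y$'s on the path from the root to $V$, including $V$. Set $\sigma_i=\sum\lambda_V$, summed over the vertices that have $i$ in their left branch. Then
$$\sigma_{ij}=\pm\lambda_V\,(1+O(y)),$$
where $V$ is the vertex that separates $i$ from $j$. The sign is $+$ if $i$ is on the left.

Let $S$ be the cluster of $V$. The power of $y_V$ in $C_\Gamma\prod_{V'}\lambda_{V'}$ is $|S|-1$ minus the number of edges of $\Gamma$ inside $S$. This is non-negative, and it is zero exactly when $S$ is connected in $\Gamma$. Hence
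$$\langle\tau,\Gamma\rangle=\lim_{y\to0}\ C_\Gamma\prod_V\lambda_V ,$$
which is linear in $C_\Gamma$. $\blacksquare$

## Appendix B: The one-loop prescription

Up to normalization, the prescription of [7] is the forward limit of
$$s_{a_1b_1}\int d\mu_{n+4}\sum_{\alpha\in{\rm cyc}(\pi)}\ \sum_{\beta\in{\rm cyc}(\rho)}{\rm PT}[\alpha,a_1,b_1,b_2,a_2]\ {\rm PT}[\beta,b_1,a_1,a_2,b_2]. \tag{B.1}$$
We evaluate it for all $n$. The same combinatorics appears with linear propagators in [4,11].

Root the trees at an external leg. A cluster containing $b_1$ but not $a_1$ would contain $b_2$ by the first ordering, and then $a_1$ by the second, which is a contradiction. The same argument applies to the other three punctures. So $\{a_1,b_1\}$ and $\{a_2,b_2\}$ are clusters, as noted in [7].

A contributing tree is thus a line joining the two pairs, with subtrees $T_1,\dots,T_p$ attached in order. The line carries the quadratic propagators of a $p$-gon. The vertices on it have the same orientation in both orderings, and the signs of the two pairs cancel. The weight is therefore the coefficient of the cyclic word $\pi$ in the product $T_1\cdots T_p$, times the same coefficient for $\rho$.

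For $p=1$ the weight vanishes, because a commutator has zero trace. For $p\ge2$ it is zero unless the oriented polygon is planar in both orderings. In that case it is $(-1)^F$, where $F$ counts the vertices of the $T_j$ that are flipped between the two orderings.

Relabel the legs so that $\pi=(12\cdots n)$, starting at $T_1$. Adjacent letters of $\rho$ within one $T_j$ correspond to the vertices of $T_j$, and they form a descent exactly when that vertex is flipped. Between different subtrees, only the step from $T_p$ back to $T_1$ is a descent. So $F=d-1$, where $d$ is the number of cyclic descents of $\rho$ relative to $\pi$. This number does not depend on the diagram.

Hence (B.1) is $(-1)^{d-1}$ times the sum of the oriented polygons common to both orderings, each summed over the positions of $\ell$. This is the intersection rule conjectured in [7], where a drawn diagram stands for that sum. After integration the $p$ positions give equal results, so a $p$-gon is counted $p$ times. At four points the box, triangle and bubble then have weights $4,3,2$, whereas the Feynman rules and (4.3) give $1,1,2$.
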